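\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\eps}{\varepsilon}

\title[Quasi-potentials for conservation laws by comparison]
{Quasi-potentials of entropy costs for scalar conservation laws:
  a proof by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  Bellettini, Caselli and Mariani showed that three cost functionals
  attached to a scalar conservation law on the torus have the integral
  of the Einstein entropy as their quasi-potential. We give a short
  proof, whose main step is one application of the parabolic comparison
  principle. Two of the original hypotheses are not needed.
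\end{abstract}
\maketitle

\section{Introduction}
\label{s:1}
On the torus $\bb T=\bb R/\bb Z$, the scalar conservation law
\begin{equation}
\label{e:cl}
  u_t+f(u)_x=0
\end{equation}
with a nonlinear flux $f$ has many weak solutions issued from the same
datum. One of them, the Kruzhkov solution, is the limit as
$\eps\downarrow0$ of the solutions to
\begin{equation}
\label{e:visc}
  u_t+f(u)_x=\frac{\eps}{2}\big(D(u)u_x\big)_x ,
\end{equation}
where $D>0$ is a diffusion coefficient, see \cite{D05}.

The other weak solutions describe rare events. Jensen and Varadhan
\cite{J00,V04} assigned them a cost $H^{JV}$, the positive part of an
entropy production, in their study of the large deviations of the
totally asymmetric exclusion process; see also \cite{QT}. A related cost
$H$, suited to general fluxes, was introduced in \cite{BBMN,M10}. It
arises in the limit $\eps\downarrow0$ from a quadratic cost $H_\eps$ for
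deviating from \eqref{e:visc}. All three costs involve a fluctuation
coefficient $\sigma$.

The quasi-potential of such a cost is its infimum over the paths that go
from a constant $m$ to a given profile $u_f$ in finite time. Bellettini,
Caselli and Mariani \cite{BCM} proved that, if $u_f$ has mean $m$, the
three quasi-potentials equal $\int_{\bb T}h_m(u_f)\,dx$, where the
Einstein entropy $h_m$ satisfies $\sigma h_m''=D$. We know of no other
proof of this theorem. The problem on an interval with boundary data is
treated in \cite{B10}.

By time reversal, the statement for $H$ amounts to steering any profile
\emph{exactly} to its mean, in finite time, along a weak solution of
small cost. In \cite{BCM} the profile is first brought uniformly close
to $m$ by a decay theorem for Kruzhkov solutions, and then approximated
by step functions. These are evolved by front tracking, which requires a
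count of the shock interactions. Finally, larger shocks sweep the torus
and cancel each other. The construction relies on $f$ being convex or
concave on each side of $m$.

We work instead with the primitive $Y$ of $u-m$, which solves a
Hamilton--Jacobi equation. That equation has sawtooth solutions, with
slopes at most $\delta$, that sink (or rise) at a constant speed. For a
good choice of the slopes, sinking by a unit height costs $O(\delta)$.
The positive part of such a sawtooth starts above the primitive of the
given profile and ends at zero. We add viscosity and a small feedback
force, chosen so that both $0$ and a smoothed version of this barrier
are exact solutions. The solution issued from the profile is trapped
between the two, so it is flat at the final time in the inviscid limit.
The profile need not be small or regular, and we use no decay theorem,
no front tracking and no convexity of $f$.

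Several ingredients come from earlier work. The time reversal identity
(Lemma~\ref{l:rev}), the deduction for $H^{JV}$ and the plan of
Section~\ref{s:4} are those of \cite{BCM}; that plan goes back to
\cite[Chap.~4]{FW84}. The slope of the sawtooth is the shock--antishock
wave that Bodineau and Derrida \cite{BD} used to produce an atypical
current. In its last stage the barrier has as its slope a three-shock
solution like the one that concludes the construction in \cite{BCM}.
Comparison with travelling waves is used for boundary control in
\cite{GG,L12}, and our feedback is modelled on the Lewy--Stampacchia
penalization of obstacle problems \cite[Chap.~IV]{KS}. The inviscid limit
is a simple case of the compactness and $\Gamma$-liminf argument of
\cite{BBMN}. All these steps are proved below. Besides elementary
parabolic theory, we quote only Propositions~\ref{p:kin} and~\ref{p:cc}.
The first is also an input of \cite{BCM}. The second is the classical
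Murat--Tartar theorem, and replaces the compactness of the sublevel sets
of $H$ quoted there.

\section{Preliminaries}
\label{s:2}
The setting is that of \cite{BCM}. The set $U$ of measurable functions
$\bb T\to[-1,1]$ is a compact metric space for the $H^{-1}(\bb T)$
distance. Paths are elements of $\mc X_T:=C([0,T];U)$, and convergence in
$\mc X_T$ means uniform convergence in $U$ together with convergence in
$L_1(\Omega_T)$, where $\Omega_T:=(0,T)\times\bb T$. The symbol $\iint$
stands for $\int_{\Omega_T}dt\,dx$.

Throughout, $f$ is Lipschitz on $[-1,1]$, and $D,\sigma\in C([-1,1])$
satisfy $D>0$ on $[-1,1]$ and $\sigma>0$ on $(-1,1)$. An \emph{entropy}
is a function $\eta\in C^2([-1,1])$, and its flux $q$ is a primitive of
$\eta'f'$. We extend $f$ to a Lipschitz function on $\bb R$, and
entropies to $C^2$ functions on $\bb R$ with bounded second derivative.
For the inviscid costs we will assume that
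\begin{equation}
\label{e:N}
  f\in C^2([-1,1])\text{ is not affine on any subinterval of }[-1,1].
\end{equation}

\subsection{The functional $H_\eps$}
Let $\eps>0$ and $u\in\mc X_T$. If $u_x\in L_2(\Omega_T)$, set
\begin{equation*}
  H_{\eps;T}(u):=\frac1\eps\sup_{\varphi\in C^\infty_{\mathrm c}(\Omega_T)}
  \iint\Big[-u\varphi_t-f(u)\varphi_x+\frac\eps2D(u)u_x\varphi_x
  -\frac12\sigma(u)\varphi_x^2\Big],
\end{equation*}
and otherwise set $H_{\eps;T}(u):=+\infty$. In the first case the Riesz
representation theorem gives
\begin{equation}
\label{e:riesz}
  H_{\eps;T}(u)=\min\Big\{\frac1{2\eps}\iint\xi^2\,:\,
  u_t+f(u)_x=\Big(\frac\eps2D(u)u_x+\sqrt{\sigma(u)}\,\xi\Big)_x\Big\},
\end{equation}
where $\xi$ ranges over $L_2(\Omega_T)$ and $\min\emptyset=+\infty$.

We will use the chain rule in the following form. Suppose that
$u,u_x,j\in L_2(\Omega_T)$ and $u_t+f(u)_x=j_x$. Then
$u\in L_2(0,T;H^1)$ and $u_t\in L_2(0,T;H^{-1})$. Hence
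$u\in C([0,T];L_2(\bb T))$, and the equation may be multiplied by
$\eta'(u)$ for any $\eta\in C^2(\bb R)$ with $\eta''$ bounded. This yields
\begin{gather}
\label{e:chain}
  \eta(u)_t+q(u)_x=\big(\eta'(u)j\big)_x-\eta''(u)\,j\,u_x ,
\\
\label{e:chain2}
  \int_{\bb T}\big[\eta(u(\tau))-\eta(u(0))\big]\,dx
  =-\int_0^\tau\!\!\int_{\bb T}\eta''(u)\,j\,u_x\,dx\,dt,
  \qquad \tau\in[0,T].
\end{gather}

\subsection{Entropy-measure solutions}
Let $u\in\mc X_T$ be a weak solution to \eqref{e:cl}, that is, a
distributional solution in $\Omega_T$. For an entropy $\eta$ and
$\varphi\in C^\infty([0,T]\times\bb T)$, define the entropy production
\begin{equation*}
  \wp_{\eta,u}(\varphi):=
  \int_{\bb T}\big[\eta(u(T))\varphi(T)-\eta(u(0))\varphi(0)\big]\,dx
  -\iint\big[\eta(u)\varphi_t+q(u)\varphi_x\big].
\end{equation*}
We call $u$ an \emph{entropy-measure solution}, and write $u\in\mc E_T$,
if for every entropy $\eta$ there is a constant $C$ such that
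$|\wp_{\eta,u}(\varphi)|\le C\sup|\varphi|$ for all
$\varphi\in C^\infty_{\mathrm c}(\Omega_T)$.

\begin{proposition}[{\cite[Proposition~2.3 and Lemma~5.1]{BBMN}}]
\label{p:kin}
Let $u\in\mc E_T$. There is a finite signed measure
$d\varrho_u=dv\,\varrho_u(v;dt,dx)$ on $[-1,1]\times\Omega_T$ such that
\begin{equation}
\label{e:kin}
  \wp_{\eta,u}(\varphi)=\int\eta''(v)\,\varphi(t,x)\,d\varrho_u
\end{equation}
for all entropies $\eta$ and all
$\varphi\in C^\infty_{\mathrm c}(\Omega_T)$. If \eqref{e:N} holds, then
moreover $u\in C([0,T];L_1(\bb T))$.
\end{proposition}

These are local statements, proved in \cite{BBMN} on the line (the second
by means of \cite{CR}), and they apply to periodic solutions. Under
\eqref{e:N}, cutting off $\varphi$ near $t=0$ and $t=T$ and using the
continuity in $L_1(\bb T)$, we see that \eqref{e:kin} holds for all
$\varphi\in C^\infty([0,T]\times\bb T)$.

\begin{proposition}[Murat \cite{Mu}, Tartar \cite{Ta}]
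\label{p:cc}
Assume \eqref{e:N}, and let $u^n:\Omega_T\to[-1,1]$ be measurable.
Suppose that for every entropy $\eta$ one can write
$\eta(u^n)_t+q(u^n)_x=A^n_x+R^n$, with $A^n\to0$ in $L_2(\Omega_T)$ and
$R^n$ bounded in $L_1(\Omega_T)$. Then a subsequence of $\{u^n\}$
converges in $L_1(\Omega_T)$.
\end{proposition}

\subsection{The entropy cost $H$}
Set $H_T:=+\infty$ on $\mc X_T\setminus\mc E_T$. For $u\in\mc E_T$, let
$d\varrho_u^\pm=dv\,\varrho_u^\pm(v;dt,dx)$ be the positive and negative
parts of $\varrho_u$, and set
\begin{equation}
\label{e:H}
  H_T(u):=\int\frac{D(v)}{\sigma(v)}\,d\varrho_u^+
  =\sup_\phi\int\phi\,d\varrho_u .
\end{equation}
The supremum is over the $\phi\in C_{\mathrm c}([-1,1]\times\Omega_T)$
with $0\le\phi(v,t,x)\le D(v)/\sigma(v)$.

\subsection{The Jensen--Varadhan functional}
Assume that $\sigma h''=D$ for some $h\in C^2([-1,1])$. For a weak
solution $u\in\mc X_T$ to \eqref{e:cl}, set
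\begin{equation*}
  H^{JV}_T(u):=\sup\big\{\wp_{h,u}(\varphi)\,:\,
  \varphi\in C^\infty([0,T]\times\bb T),\ 0\le\varphi\le1\big\},
\end{equation*}
and set $H^{JV}_T:=+\infty$ on the rest of $\mc X_T$.

\section{Quasi-potentials}
\label{s:3}
For $m\in(-1,1)$ and $u_f\in U$, let
\begin{equation*}
  V(m,u_f):=\inf\big\{H_T(u)\,:\,T>0,\ u\in\mc X_T,\
  u(0)\equiv m,\ u(T)=u_f\big\}.
\end{equation*}
Replacing $H_T$ by $H_{\eps;T}$ or by $H^{JV}_T$ defines $V_\eps$ and
$V^{JV}$. The \emph{Einstein entropy} $h_m:[-1,1]\to[0,+\infty]$ and its
integral are
\begin{equation*}
  h_m(v):=\int_m^v(v-w)\frac{D(w)}{\sigma(w)}\,dw,
  \qquad
  W_m(u_f):=\int_{\bb T}h_m(u_f)\,dx .
\end{equation*}

\begin{theorem}
\label{t:main}
Let $m\in(-1,1)$, and let $u_f\in U$ have mean $m$.
\begin{itemize}
\item[(i)] $V_\eps(m,u_f)=W_m(u_f)$ for every $\eps>0$.
\item[(ii)] If \eqref{e:N} holds, then $V(m,u_f)=W_m(u_f)$.
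\item[(iii)] If \eqref{e:N} holds and $\sigma h''=D$ for some
  $h\in C^2([-1,1])$, then $V^{JV}(m,u_f)=W_m(u_f)$.
\end{itemize}
If the mean of $u_f$ is not $m$, the three quasi-potentials are $+\infty$.
\end{theorem}

This is \cite[Theorem~3.1]{BCM} without two of its hypotheses. There,
(i) requires that $\alpha^2/\sigma(\pm(1-\alpha))\to0$ as
$\alpha\downarrow0$, while (ii) and (iii) require that $f''$ have
finitely many zeros near $m$.

The last assertion of the theorem is immediate: a path of finite cost
solves an equation in divergence form, so its mean is constant. From now
on $u_f$ has mean $m$.

Since $\sigma$ may vanish at $\pm1$, the function $h_m$ need not be an
entropy. We approximate it by the entropies $\eta_n$, $n\ge1$, given by
\begin{equation*}
  \eta_n''=\min\{n,D/\sigma\},\qquad\eta_n(m)=\eta_n'(m)=0 .
\end{equation*}
They satisfy $0\le\eta_n\uparrow h_m$ and $0<\eta_n''\uparrow D/\sigma$
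on $[-1,1]$.

\section{Proof of Theorem~\ref{t:main} for $V_\eps$}
\label{s:4}
Part (i) consists of the two lemmas below.

\begin{lemma}
\label{l:lower}
If $u\in\mc X_T$, $u(0)\equiv m$ and $u(T)=u_f$, then
$H_{\eps;T}(u)\ge W_m(u_f)$.
\end{lemma}

\begin{lemma}
\label{l:upper}
$V_\eps(m,u_f)\le W_m(u_f)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:lower}]
We may assume that $H_{\eps;T}(u)<+\infty$. Let $\xi$ attain the minimum
in \eqref{e:riesz}. Apply \eqref{e:chain2} and maximize the integrand
with respect to $u_x$:
\begin{align*}
  \int_{\bb T}\eta_n(u_f)\,dx
  &=-\iint\eta_n''(u)\Big[\frac\eps2D(u)u_x^2+\sqrt{\sigma(u)}\,\xi\,u_x\Big]
\\
  &\le\frac1{2\eps}\iint\eta_n''(u)\frac{\sigma(u)}{D(u)}\,\xi^2
  \le H_{\eps;T}(u).
\end{align*}
Now let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:upper}]
We may assume that $W_m(u_f)<+\infty$. Let
$w:[0,\infty)\times\bb T\to[-1,1]$ be a weak solution to \eqref{e:visc}
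with $w(0,x)=u_f(-x)$ and $w_x\in L_2(\Omega_T)$ for all $T$. Its
existence is standard: smooth $f$, $D$ and the datum, and pass to the
limit by the maximum principle, the $L_2$ energy estimate and the
Aubin--Lions lemma. By \eqref{e:chain2},
\begin{equation}
\label{e:diss}
  \frac\eps2\int_0^\infty\!\!\int_{\bb T}\eta_n''(w)D(w)\,w_x^2\,dx\,dt
  \le W_m(u_f)\qquad\text{for all }n .
\end{equation}
Let $0<\alpha<(1-|m|)/2$. By \eqref{e:diss} with $n=1$, there is $\tau>0$
with $\|w_x(\tau)\|_{L_2(\bb T)}\le\alpha$. The function
$g(x):=w(\tau,-x)-m$ has mean zero. Hence $|g|\le\alpha$, and $g=G_x$ for
a periodic $G$ with $|G|\le\alpha$. Set $T:=1+\tau$ and
\begin{equation*}
  u(t,x):=
  \begin{cases}
    m+t\,g(x)&\text{if }0\le t\le1,\\
    w(T-t,-x)&\text{if }1\le t\le T.
  \end{cases}
\end{equation*}
Then $u\in\mc X_T$ joins $m$ to $u_f$, $u_x\in L_2(\Omega_T)$, and the
equation in \eqref{e:riesz} holds with
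\begin{equation*}
  \sqrt{\sigma(u)}\,\xi=
  \begin{cases}
    G+f(u)-f(m)-\frac\eps2D(u)u_x&\text{if }t<1,\\
    -\eps D(u)u_x&\text{if }t>1.
  \end{cases}
\end{equation*}
Here we take $\xi=0$ on $\{|u|=1\}$, where $u_x=0$ a.e. For $t<1$,
$\sigma(u)$ is bounded away from zero, so this part of the path
contributes at most $C\alpha^2$ to $\frac1{2\eps}\iint\xi^2$, with $C$
independent of $\alpha$. Letting $n\to\infty$ in \eqref{e:diss} shows
that the part $t>1$ contributes at most $W_m(u_f)$. Since $\alpha$ can be
taken arbitrarily small, the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{t:main} for $V$ and $V^{JV}$}
\label{s:5}
In this section we assume \eqref{e:N}. For $u\in\mc X_T$, let
$u^*(t,x):=u(T-t,-x)$.

\begin{lemma}
\label{l:rev}
The set $\mc E_T$ is invariant under $u\mapsto u^*$. If $u\in\mc E_T$ and
$u(0)\equiv m$, then
\begin{equation*}
  H_T(u)=W_m(u(T))+H_T(u^*).
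\end{equation*}
\end{lemma}

\begin{proof}
The change of variables $(t,x)\mapsto(T-t,-x)$ preserves \eqref{e:cl} and
reverses the sign of every entropy production. Thus $u^*\in\mc E_T$ and
$H_T(u^*)=\int(D/\sigma)\,d\varrho_u^-$. If $u(0)\equiv m$, then
\eqref{e:kin} with $\varphi\equiv1$ reads
\begin{equation*}
  \int\eta_n''\,d\varrho_u^+
  =\int_{\bb T}\eta_n(u(T))\,dx+\int\eta_n''\,d\varrho_u^- ,
\end{equation*}
and we conclude by monotone convergence.
\end{proof}

The main step is the next lemma. We first deduce (ii) from it.

\begin{lemma}
\label{l:steer}
Let $0<\delta<(1-|m|)/2$. There is $T>0$ such that, for every $u_i\in U$
with mean $m$, some $u\in\mc E_T$ satisfies $u(0)=u_i$, $u(T)\equiv m$ and
\begin{equation}
\label{e:steer}
  H_T(u)\le300\,\delta\max_{|v-m|\le2\delta}\frac{D(v)}{\sigma(v)} .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}-(ii)]
Lemma~\ref{l:rev} gives $V(m,u_f)\ge W_m(u_f)$. Conversely, let $u$ be
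given by Lemma~\ref{l:steer} for $u_i(x)=u_f(-x)$. Then $u^*$ joins $m$
to $u_f$, and Lemma~\ref{l:rev} applied to $u^*$ gives
$H_T(u^*)=W_m(u_f)+H_T(u)$. The last term tends to $0$ as
$\delta\downarrow0$.
\end{proof}

To prove Lemma~\ref{l:steer}, fix $\delta$ and set $F(p):=f(m+p)-f(m)$.
We begin by finding a chord of $F$ whose height $J$ at the origin
controls the distance of $F$ from a linear function.

\begin{lemma}
\label{l:chord}
There are $-\delta\le a<0<b\le\delta$, $c,s\in\bb R$ and $J\ne0$ such that
\begin{equation}
\label{e:chord}
  F(p)=J+sp\ \text{ for }p\in\{a,b\},
  \qquad
  |F(p)-cp|\le3|J|\ \text{ for }|p|\le\delta .
\end{equation}
\end{lemma}

\begin{proof}
Choose $c$ so that $G(p):=F(p)-cp$ takes the same value $\mu$ at
$\delta$ and $-\delta$. Let $p_0$ maximize $|G|$ on $[-\delta,\delta]$ and
let $K:=|G(p_0)|$. By \eqref{e:N} we have $K>0$, and so $p_0\neq0$. For
$a<0<b$, the chords of $F$ and $G$ over $[a,b]$ have the same height $J$
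at the origin, and we need $|J|\ge K/3$.

If $|\mu|\ge K/3$, take $a=-\delta$ and $b=\delta$, so that $J=\mu$.
Otherwise take as endpoints $p_0$ and the one of $\pm\delta$ with the
opposite sign. Then $J=\lambda G(p_0)+(1-\lambda)\mu$ with
$\lambda=\delta/(\delta+|p_0|)\ge1/2$, whence $|J|\ge K/2-K/6=K/3$.
\end{proof}

The reflection $x\mapsto-x$ turns entropy-measure solutions for the flux
$f$ into entropy-measure solutions for the flux $-f$ with the same cost.
Replacing $f$ by $-f$ changes the sign of $J$. We may therefore assume
that $J>0$, and we set
\begin{equation*}
  T:=2/J .
\end{equation*}

\begin{lemma}
\label{l:barrier}
For every $\eps>0$ there is a Lipschitz function $Z$ on
$[0,T]\times\bb T$, with $Z_{xx}$ bounded, such that
\begin{equation*}
  Z\ge\eps,\qquad|Z_x|\le\delta,\qquad Z(0)\ge1,\qquad Z(T)\equiv\eps,
\end{equation*}
and such that $r:=Z_t+F(Z_x)-\eps Z_{xx}$ satisfies
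$\iint r^2\le600\,\eps\delta$.
\end{lemma}

\begin{proof}
Let $S:\bb T\to[0,1]$ be continuous, with slope $b$ on an arc of length
$|a|/(b-a)$ and slope $a$ on the complementary arc. Define the truncated
sawtooth
\begin{equation*}
  B(t,x):=\big[1+S(x-st)-Jt\big]^+ .
\end{equation*}
Then $B(0)\ge1$ and $B(T)\equiv0$. For each $t$, the function $B(t)$ is
piecewise affine, with slopes in $\{a,0,b\}$ and at most three corners.
By the first relation in \eqref{e:chord} and $F(0)=0$, we have
$B_t+F(B_x)=0$ a.e.

Let $\kappa:=\eps\delta/J$, denote by a bar the space average over
$[x-\kappa,x+\kappa]$, and set $Z:=\eps+\overline B$. Only the bound on
$r$ needs proof. We have
\begin{equation*}
  r=F\big(\overline{B_x}\big)-\overline{F(B_x)}
  -\frac{\eps}{2\kappa}\big[B_x(t,x+\kappa)-B_x(t,x-\kappa)\big].
\end{equation*}
The difference of the first two terms does not change if $F(p)$ is
replaced by $F(p)-cp$, so its modulus is at most $6J$ by \eqref{e:chord}.
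The last term has modulus at most $\eps\delta/\kappa=J$. Moreover
$r(t,x)=0$ unless $x$ is within distance $\kappa$ of a corner of $B(t)$.
Therefore $\iint r^2\le T\cdot6\kappa\cdot(7J)^2=588\,\eps\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:steer}]
\textit{Step 1: Comparison.} Let $Y_0$ be the periodic primitive of
$u_i-m$ with minimum $0$. Since $|u_i-m|\le2$ and $\bb T$ has diameter
$1/2$, we have $0\le Y_0\le1$. Given $\eps>0$, take $Z$ and $r$ from
Lemma~\ref{l:barrier}. Choose Lipschitz functions
$\chi,\psi:\bb R\to[0,1]$ such that $\chi(0)=0$, $\chi=1$ on
$[\eps,\infty)$, $\psi=1$ on $[-\delta,\delta]$ and $\psi=0$ outside
$[-2\delta,2\delta]$. Consider the equation
\begin{equation}
\label{e:HJ}
  Y_t+F(Y_x)-\eps Y_{xx}=r(t,x)\,\chi(Y)\,\psi(Y_x).
\end{equation}
As $r$ is bounded, this is a heat equation with a nonlinearity that is
globally Lipschitz in $(Y,Y_x)$, uniformly in $(t,x)$. The contraction
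principle in $C([0,T];H^1(\bb T))$ gives a solution $Y$ with $Y(0)=Y_0$
and $Y_t,Y_{xx}\in L_2(\Omega_T)$. Two solutions in this class that are
ordered at time $0$ remain ordered: test the difference of the equations
with the positive part of the difference of the solutions, and apply
Gronwall's lemma.

By the choice of $\chi$ and $\psi$, \emph{both $0$ and $Z$ solve}
\eqref{e:HJ}. Since $0\le Y_0\le Z(0)$, we get $0\le Y\le Z$, and in
particular
\begin{equation}
\label{e:flat}
  0\le Y(T)\le\eps .
\end{equation}

\textit{Step 2: Estimates.} Let $E$ be the right-hand side of
\eqref{e:HJ}, and set $u^\eps:=m+Y_x$ and $j^\eps:=\eps u^\eps_x+E$. Then
$u^\eps(0)=u_i$ and $u^\eps_t+f(u^\eps)_x=j^\eps_x$, so that
\eqref{e:chain} and \eqref{e:chain2} apply. By construction,
\begin{equation}
\label{e:E}
  \iint\frac{E^2}{2\eps}\le300\,\delta,
  \qquad E=0\ \text{ where }\ |u^\eps-m|>2\delta .
\end{equation}
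We also have the pointwise bound
\begin{equation}
\label{e:young}
  -j^\eps u^\eps_x=\frac{j^\eps(E-j^\eps)}{\eps}
  \le\frac{E^2-(j^\eps)^2}{2\eps}.
\end{equation}
First take in \eqref{e:chain2} a convex $\eta\ge0$ that vanishes exactly
on $[-1,1]$. Then $\eta''(u^\eps)E=0$, so \eqref{e:young} gives
$\int_{\bb T}\eta(u^\eps(t))\,dx\le0$ for all $t$. Thus $|u^\eps|\le1$
and $u^\eps\in\mc X_T$. Next take $\eta(v)=v^2/2$, which gives
$\iint j^\eps u^\eps_x\le1/2$. Together with \eqref{e:E} and
\eqref{e:young}, this yields
\begin{equation}
\label{e:bounds}
  \iint(j^\eps)^2\le(1+600\,\delta)\,\eps,
  \qquad
  \iint|j^\eps u^\eps_x|\le\frac12+600\,\delta .
\end{equation}

\textit{Step 3: The inviscid limit.} By \eqref{e:chain}, \eqref{e:bounds}
and Proposition~\ref{p:cc}, $u^\eps$ converges in $L_1(\Omega_T)$ to some
$u$ along a sequence $\eps\downarrow0$. Since $u^\eps_t$ is bounded in
$L_2(0,T;H^{-1})$, the Arzel\`a--Ascoli theorem shows that the convergence
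holds in $\mc X_T$. Hence $u(0)=u_i$, and $u(T)\equiv m$ by
\eqref{e:flat}.

Since $j^\eps\to0$ in $L_2(\Omega_T)$, the limit $u$ is a weak solution to
\eqref{e:cl}, and \eqref{e:chain} gives
\begin{equation*}
  \wp_{\eta,u}(\varphi)
  =-\lim_{\eps}\iint\eta''(u^\eps)\,\varphi\,j^\eps u^\eps_x
\end{equation*}
for all entropies $\eta$ and all
$\varphi\in C^\infty_{\mathrm c}(\Omega_T)$. By \eqref{e:bounds},
$u\in\mc E_T$. Every $\phi\in C_{\mathrm c}([-1,1]\times\Omega_T)$ is a
uniform limit of finite sums of products $\eta''(v)\varphi(t,x)$, so
\eqref{e:kin} and \eqref{e:bounds} imply
\begin{equation*}
  \int\phi\,d\varrho_u=-\lim_{\eps}\iint\phi(u^\eps,t,x)\,j^\eps u^\eps_x .
\end{equation*}
If $0\le\phi\le D/\sigma$, then by \eqref{e:young} and \eqref{e:E}
\begin{equation*}
  \int\phi\,d\varrho_u
  \le\limsup_\eps\iint\phi(u^\eps,t,x)\,\frac{E^2}{2\eps}
  \le300\,\delta\max_{|v-m|\le2\delta}\frac{D(v)}{\sigma(v)} .
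\end{equation*}
In view of \eqref{e:H}, this proves \eqref{e:steer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}-(iii)]
If $u\in\mc E_T$ and $0\le\varphi\le1$, then \eqref{e:kin} gives
$\wp_{h,u}(\varphi)\le H_T(u)$. Thus $H^{JV}_T\le H_T$, and
$V^{JV}(m,u_f)\le W_m(u_f)$ by (ii). Conversely, every weak solution $u$
joining $m$ to $u_f$ satisfies
\begin{equation*}
  H^{JV}_T(u)\ge\wp_{h,u}(1)=\int_{\bb T}\big[h(u_f)-h(m)\big]\,dx
  =W_m(u_f),
\end{equation*}
because $h-h_m$ is affine and $u_f$ has mean $m$.
\end{proof}

\end{document}
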